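\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ninf}[1]{\left\Vert #1\right\Vert_\infty}
\newcommand{\nlip}[1]{\left\Vert #1\right\Vert_{\mathrm{Lip}}}
\newcommand{\ntv}[1]{\left\Vert #1\right\Vert_{\mathrm{TV}}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for the convergence problem]{THE SHARP RATE OF CONVERGENCE IN MEAN FIELD GAMES WITH NEUMANN BOUNDARY CONDITIONS AND ROUGH COSTS}
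\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which the value functions of a monotone $N$-player differential game, reflected at the boundary of a bounded domain, approach their Mean Field limit. The running cost is only bounded and measurable in the space variables, the terminal cost is $\beta$-H\"older continuous, and no compatibility condition is imposed at the boundary. In every dimension, the pointwise error and the averaged error are at most of order $1/N$ if $\beta>1/3$, of order $(\log N)/N$ if $\beta=1/3$, and of order $N^{-\frac{1+\beta}{2(1-\beta)}}$ if $0<\beta<1/3$. Examples show that each of these rates is optimal.
\end{abstract}

\section{Introduction}

The subject of this article is the speed at which the Nash equilibria of a symmetric $N$-player game approach their Mean Field limit, and the way in which this speed depends on the regularity of the costs.

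Mean Field Games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. We work in the model studied by Ricciardi in \cite{R2}, where the players are kept in a bounded domain $\Omega\subset\R^d$ by a reflection along the co-normal. The state of player $i$ follows
$$
dX^i_t=\mathsf b(X^i_t,\alpha^i_t)\,dt+\sqrt2\,\sigma(X^i_t)\,dB^i_t-a(X^i_t)\nu(X^i_t)\,d|k|^i_t\,.
$$
Here $\alpha^i$ is the control, the $B^i$ are independent Brownian motions, $a=\sigma\sigma^*$, $\nu$ is the outward normal, and $|k|^i$ increases only when $X^i\in\partial\Omega$. For $\bo x\in\Omega^N$ we put
$$
m^{N,i}_{\bo x}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}\,,\qquad m^N_{\bo x}=\frac1N\sum_j\delta_{x_j}\,.
$$
Player $i$ minimizes
$$
\E\Big[\int_{t_0}^T\big(L(X^i_t,\alpha^i_t)+F(X^i_t,m^{N,i}_{\bo X_t})\big)\,dt+G(X^i_T,m^{N,i}_{\bo X_T})\Big]\,.
$$
Let $H(x,p)=\sup_\alpha(-\mathsf b(x,\alpha)\cdot p-L(x,\alpha))$ and $A=\mathrm{tr}(aD^2)$, and let $A_j$ and $D_j$ denote $A$ and the gradient acting on $x_j$. The values of the players in a Markovian equilibrium solve the \emph{Nash system}
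\begin{equation}\label{nash}
\begin{cases}
\displaystyle-\partial_tv^N_i-\sum_jA_jv^N_i+H(x_i,D_iv^N_i)+\sum_{j\ne i}H_p(x_j,D_jv^N_j)\cdot D_jv^N_i=F(x_i,m^{N,i}_{\bo x})\,,\\
v^N_i(T,\bo x)=G(x_i,m^{N,i}_{\bo x})\,,\qquad a(x_j)D_jv^N_i\cdot\nu(x_j)=0\quad\text{for }x_j\in\partial\Omega\,.
\end{cases}
\end{equation}
The limit game is described by the \emph{Mean Field Games system}
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-Au+H(x,Du)=F(x,m_t)\,,\qquad &u(T)=G(\cdot,m_T)\,,\\
\partial_tm-A^*m-\mathrm{div}(mH_p(x,Du))=0\,,&m_{t_0}=m_0\,,
\end{cases}
\end{equation}
with the co-normal condition for $u$ and the no-flux condition for $m$. We set
\begin{equation}\label{defU}
U(t_0,x,m_0):=u(t_0,x)\,.
\end{equation}
For regular and compatible data, $U$ is the classical solution of the \emph{Master Equation} \cite{R1}. We will only use the definition \eqref{defU}.

The \emph{convergence problem} asks to compare $U$ with $v^N_i$ and with the averages
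$$
w^N_i(t,x_i,m):=\int_{\Omega^{N-1}}v^N_i(t,\bo x)\prod_{j\ne i}m(dx_j)\,.
$$
For smooth monotone data on the torus it was solved by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}. The closest result to ours is its extension to the present model, \emph{Theorem 2.4} of \cite{R2}:
\begin{equation}\label{old}
\begin{gathered}
|v^N_i(t,\bo x)-U(t,x_i,m^N_{\bo x})|\le \frac CN\,,\\
\norm{w^N_i(t,\cdot,m)-U(t,\cdot,m)}_{L^1(m)}\le C\begin{cases}N^{-1/2}&d=1\,,\\N^{-1/2}\log N&d=2\,,\\N^{-1/d}&d\ge3\,.\end{cases}
\end{gathered}
\end{equation}
That theorem requires $F$ to be H\"older continuous in $x$, and $G$ to be $\mathcal C^{2+\alpha}$ in $x$. The derivatives $\dm F(x,m,y)$ and $\dm G(x,m,y)$ must be $\mathcal C^{2+\alpha}$ in $y$. Moreover, $G$ must satisfy the co-normal condition in $x$, and $\dm F$, $\dm G$ must satisfy it in $y$. These boundary conditions exclude even a Gaussian convolution.

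We remove the boundary conditions on the costs and all the spatial regularity of $F$, and we ask $G$ to be only $\beta$-H\"older continuous in space, for some $\beta\in(0,1]$. We prove that both errors in \eqref{old} are bounded, \emph{in the uniform norm}, by $C\rho_N$, where
\begin{equation}\label{rho}
\rho_N:=\begin{cases}N^{-1}&\text{if }\ \frac13<\beta\le1\,,\\[2pt]N^{-1}\log N&\text{if }\ \beta=\frac13\,,\\[2pt]N^{-\frac{1+\beta}{2(1-\beta)}}&\text{if }\ 0<\beta<\frac13\,.\end{cases}
\end{equation}
We also prove that $\rho_N$ is optimal for every $\beta$. Thus the exponent does not depend on the dimension, and $\beta=1/3$ is the exact threshold for the rate $1/N$. Below it the rate $1/N$ fails, even if $G$ is affine in the measure and $H$ is analytic. The endpoint $\beta=0$ and the case of a common noise are not treated.

The threshold has a simple heuristic explanation. Put $\gamma=(1-\beta)/2$. At time $T-\tau$ the gradient $D_iv^N_i$ has size $\tau^{-\gamma}$, and the randomness of the empirical measure makes it fluctuate by $\tau^{-\gamma}N^{-1/2}$. Since $H_p$ is not affine, these fluctuations bias the drift of all the players by $\min\{1,\tau^{-2\gamma}/N\}$. A common change of drift at that time acts on the costs with the weight $\tau^{-\gamma}$. The total effect is
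$$
\int_0^T\tau^{-\gamma}\min\{1,\tau^{-2\gamma}/N\}\,d\tau\asymp\rho_N\,.
$$

Several other works are related to ours. Absorption and invariance conditions at the boundary are considered in \cite{DGR,Z}, and Lacker \cite{La} proves qualitative convergence under very general assumptions. Mou and Zhang \cite{MZ} lower the regularity in the \emph{measure} to Lipschitz continuity for the Wasserstein distance, and obtain a rate that depends on $d$. Their hypotheses are not comparable with ours. Chassagneux, Szpruch and Tse \cite{CST} show that smooth functionals of an empirical measure have a bias of order $1/N$. When $U$ is smooth in $m$, this already allows one to deduce an averaged bound $C/N$ from the first estimate in \eqref{old}. Arnese and Lacker \cite{AL} obtain sharp propagation of chaos for games whose Master Equation has a very smooth solution. For particle systems \emph{without control}, sharp results with bounded measurable interactions are known, see \cite{HR}. We are not aware of an earlier bound of order $1/N$ for the Nash system with spatially discontinuous costs, or of an earlier appearance of the rates \eqref{rho} for $\beta\le1/3$.

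The proofs in \cite{CDLL,R2} insert $U(t,x_i,m^{N,i}_{\bo x})$ in \eqref{nash}. This needs second derivatives in space, which are not available here. Our approximate solution is instead the exact solution of a \emph{truncated} Nash system, in which the Hamiltonian is switched off just before $T$. We estimate it uniformly in $N$ by assuming a bound, deriving further estimates from it, and then improving it. This scheme was used for Nash systems with smooth data by Cirant and Redaelli \cite{CR}, and related estimates are in \cite{CJR,JM}. We never differentiate the equations. We use the finite differences obtained by moving one or two players, in the spirit of the Glauber calculus of Duerinckx \cite{Du}. The final comparison with \eqref{nash} is a weighted form of the energy argument of \cite{CDLL,R2}.

The plan of the article is the following.
\begin{itemize}
\item Section 2 contains the hypotheses and the two main theorems.
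\item In Section 3 we solve the Mean Field Games system and prove its stability in total variation.
\item In Section 4 we estimate the truncated Nash system and compare it with its limit.
\item In Section 5 we remove the truncation and prove the upper bounds.
\item In Section 6 we prove the lower bounds.
\end{itemize}

\section{Notation and Assumptions}

The set $\Omega$ is the closure of a bounded open subset of $\R^d$ with boundary of class $\mathcal C^{2+\alpha}$, $\alpha\in(0,1)$. The set $\PO$ of Borel probability measures carries the Borel $\sigma$-algebra of the weak topology. For a signed measure, $\ntv\mu=\sup_{|\phi|\le1}\int\phi\,d\mu$.

For a function on $\Omega^q$, $\norm f_\beta$ is the sum of $\ninf f$ and of the $\beta$-H\"older seminorm, and $\nlip f$ is this norm for $\beta=1$. We write $\norm f_{(j)}$ for the Lipschitz norm in the single variable $x_j$, maximized over the other variables. We fix $\beta\in(0,1]$ and use throughout the abbreviations
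$$
n=N-1\,,\qquad\gamma=\frac{1-\beta}2\,,\qquad\tau=T-t\,,\qquad\omega=\omega(t)=\tau^{-\gamma}\,.
$$
Note that $\frac12-\gamma=\frac\beta2>0$, that $\omega^2$ is integrable, and that $\omega\ge T^{-\gamma}$.

\begin{defn}
A bounded Borel function $\dm F$ on $\Omega\times\PO\times\Omega$ is a derivative of the Borel function $F:\Omega\times\PO\to\R$ if, for all $x,m,m'$,
$$
F(x,m')-F(x,m)=\int_0^1\!\!\int_\Omega\dm F\big(x,m+s(m'-m),y\big)\,(m'-m)(dy)\,ds\,.
$$
\end{defn}

\begin{hp}\label{hyp}
There are $\lambda,K>0$ such that the following holds.
\begin{itemize}
\item[a.] The matrix $a$ is symmetric, of class $\mathcal C^{1+\alpha}$, and $a\ge\lambda I_{d\times d}$.
\item[b.] $H$ is Borel, is convex and of class $\mathcal C^3$ in $p$, and
$$|H(x,0)|+|H_p(x,p)|+|H_{pp}(x,p)|+|H_{ppp}(x,p)|\le K\,.$$
If $\beta=1$, the bound on $H_{ppp}$ may be replaced by boundedness for $p$ in bounded sets.
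\item[c.] $F$ and $G$ have derivatives and, for all $m,m'\in\PO$,
\begin{gather*}
\ninf{F(\cdot,m)}+\ninf{\dm F(\cdot,m,\cdot)}+\norm{G(\cdot,m)}_\beta+\norm{\dm G(\cdot,m,\cdot)}_\beta\le K\,,\\
\ninf{\dm F(\cdot,m,\cdot)-\dm F(\cdot,m',\cdot)}+\norm{\dm G(\cdot,m,\cdot)-\dm G(\cdot,m',\cdot)}_\beta\le K\ntv{m-m'}.
\end{gather*}
\item[d.] For $\Phi=F$ and $\Phi=G$, $\ \int_\Omega(\Phi(x,m)-\Phi(x,m'))\,(m-m')(dx)\ge0$.
\end{itemize}
\end{hp}

On $\Omega$ the Wasserstein distance is bounded by a multiple of the total variation distance. Hence the hypotheses of \cite{R2} imply ours with $\beta=1$. Ours also allow the congestion cost $F(x,m)=\sum_k\mathbf 1_{E_k}(x)f_k(m(E_k))$, with finitely many Borel sets $E_k$ and smooth nondecreasing $f_k$. Other examples are the rank cost $F(x,m)=m(\{y<x\})+\frac12m(\{x\})$ when $d=1$, and the terminal cost $G(x,m)=-\int|x-y|^\beta m(dy)$.

Constants $C,c>0$ depend only on $\Omega,a,T,\beta,K$, and on the local bounds of $H_{ppp}$ if $\beta=1$. Any further dependence is shown by a subscript.

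We use the following classical facts, see \cite[Chapter VI]{GM} and \cite{SV}. Under hypothesis a., the reflected diffusion without drift is well posed in law. Let $P_t$ be its semigroup, and write $mP_t$ for the law at time $t$ when the initial law is $m$. For bounded Borel $f$, the function $P_tf$ is a classical solution of $\partial_t\phi=A\phi$, $aD\phi\cdot\nu=0$ for $t>0$. The map $t\mapsto P_t$ is norm continuous from $(0,T]$ to the operators from bounded functions to $\mathcal C^1(\Omega)$. The kernel of $P_t$ satisfies
$$|D_x\mathsf p(t,x,y)|\le Ct^{-\frac{d+1}2}e^{-c|x-y|^2/t}\,,\qquad 0<t\le T\,.$$
Since $DP_tf(x)=\int D_x\mathsf p(t,x,y)(f(y)-f(x))\,dy$, we get
\begin{equation}\label{heat}
\nlip{P_tf}\le Ct^{-1/2}\ninf f\,,\qquad\nlip{P_tf}\le Ct^{-\gamma}\norm f_\beta\,,\qquad0<t\le T\,.
\end{equation}

\begin{defn}
Let $\norm g_\beta<\infty$, and let $f$ be Borel with $f/\omega$ bounded. The solution of $-\partial_t\phi-\sum_{j=1}^qA_j\phi=f$, $\phi(T)=g$ on $\Omega^q$, with co-normal conditions, is
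$$
\phi(t)=P^{\otimes q}_{T-t}g+\int_t^TP^{\otimes q}_{s-t}f(s)\,ds\,.
$$
An equation with first order terms is solved by $\phi$ if $D\phi/\omega$ is bounded and this formula holds with those terms moved into $f$. The second equation of \eqref{mfg} means that $m_t$ is the law of the reflected diffusion with drift $-H_p(x,Du)$.
\end{defn}

By the facts above, $\nlip{\phi(t)}/\omega(t)$ is bounded and $t\mapsto\phi(t)\in\mathcal C^1(\Omega^q)$ is continuous for $t<T$. Classical solutions with bounded gradient are solutions in this sense, by It\^o's formula.

We can now state the main results.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}. Then \eqref{nash} and \eqref{mfg} have unique solutions. For all $N\ge2$, $1\le i\le N$, $(t,x_i)\in[0,T]\times\Omega$ and $\mu_j\in\PO$,
\begin{equation}\label{mainest}
\Big|\int_{\Omega^{N-1}}v^N_i(t,\bo x)\prod_{j\ne i}\mu_j(dx_j)-U\Big(t,x_i,\frac1{N-1}\sum_{j\ne i}\mu_j\Big)\Big|\le C\rho_N\,,
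\end{equation}
with $\rho_N$ given by \eqref{rho}. In particular,
\begin{equation}\label{mainest2}
\sup_{t,\bo x}|v^N_i(t,\bo x)-U(t,x_i,m^N_{\bo x})|+\sup_{t,x,m}|w^N_i(t,x,m)-U(t,x,m)|\le C\rho_N\,.
\end{equation}
If $\beta>1/3$, the feedbacks also converge:
\begin{equation}\label{feedback}
\sup_{\bo x}|D_iv^N_i(t,\bo x)-D_xU(t,x_i,m^N_{\bo x})|\le\frac C{N\sqrt{T-t}}\,,\qquad t<T\,.
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
Let $\Omega=[0,\pi]$, $a=1$, $T=1$, $F=0$ and $H(p)=\log\frac{2+e^p}3-\frac p3$. Let $m_*$ be the uniform law on $\Omega$. For each $\beta\in(0,1]$ there are $t_0<1$ and a cost $G$, independent of $N$, such that Hypotheses \ref{hyp} hold and
\begin{gather*}
\limsup_{N\to\infty}\rho_N^{-1}\sup_{\bo x}|v^N_1(t_0,\bo x)-U(t_0,x_1,m^N_{\bo x})|>0\,,\\
\limsup_{N\to\infty}\rho_N^{-1}\norm{w^N_1(t_0,\cdot,m_*)-U(t_0,\cdot,m_*)}_{L^1(m_*)}>0\,.
\end{gather*}
If $\beta\ge1/3$, the same holds with $\liminf$. If $\beta\le1/3$, $G$ is affine in $m$.
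\end{thm}

\section{The Mean Field Games system and further estimates}

For $\eps\in[0,T/2]$ we set
$$
\chi=\mathbf 1_{[0,T-\eps]}(t)\,,\qquad\Gamma=\Gamma_\eps=\int_0^{T-\eps}\omega(t)^3\,dt\,\ge\,c\,.
$$
The \emph{truncated} systems are \eqref{nash} and \eqref{mfg} with $H$ replaced by $\chi H$. The value $\eps=0$ gives the original systems. No constant below depends on $\eps$.

We start with two preliminary lemmas. The first is a singular Gronwall inequality of the type found in \cite[Section 7.1]{He}. Put $\I\phi(t)=\int_t^T(s-t)^{-1/2}\phi(s)\,ds$. With $\mathrm B$ the Beta function,
\begin{equation}\label{beta}
\I(\tau^{-r})=\mathrm B\big(\tfrac12,1-r\big)\,\tau^{\frac12-r}\,,\qquad r<1\,.
\end{equation}

\begin{lem}\label{gron}
\emph{(i)} Let $0\le r\le1/2$, and let $\phi\ge0$ be measurable on $[t_1,T)$ with $\sqrt\tau\,\phi$ bounded. If $\phi\le\eta\,\tau^{-r}+C_0\,\I(\omega\phi)$, then $\phi\le C_{C_0}\,\eta\,\tau^{-r}$.

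\emph{(ii)} $\I(\chi\omega^3)\le C\,\Gamma\tau^{-1/2}$.
\end{lem}

\begin{proof}
(i) Let $\mathcal J\phi=C_0\I(\omega\phi)$. By \eqref{beta}, $\mathcal J^k(\tau^{-r})=c_k\tau^{-r+k\beta/2}$, where
$$c_{k+1}/c_k=C_0\,\mathrm B\big(\tfrac12,1-\gamma-r+\tfrac{k\beta}2\big)\to0\,.$$
Hence $\sum_k\mathcal J^k(\tau^{-r})\le C_{C_0}\tau^{-r}$ and $\mathcal J^k\phi\to0$. It remains to iterate the inequality.

(ii) The left-hand side vanishes for $\tau\le\eps$. Otherwise it equals $\int_\eps^\tau(\tau-s)^{-1/2}s^{-3\gamma}ds$. Splitting at $s=\tau/2$ bounds it by $C\tau^{-1/2}(\Gamma+\tau^{1-3\gamma})$. Finally $\tau^{1-3\gamma}\le C\Gamma$. For $\tau\le T/2$ this follows from $\Gamma\ge\int_\tau^{2\tau}s^{-3\gamma}ds$, and for $\tau>T/2$ from $\Gamma\ge c$.
\end{proof}

Let $b=(b_1,\dots,b_q)$ be bounded and Borel on $[0,T]\times\Omega^q$. Girsanov's theorem, applied to $q$ independent copies of the diffusion without drift, gives the reflected diffusion $\bo X$ with drift $-b$. We call $P^b_{t,s}$ its transition operators. If the variables split into groups, and the drift of each group depends only on that group, then the Girsanov density factorizes and $P^b_{t,s}$ is a tensor product.

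\begin{lem}\label{ito}
If $\phi$ solves $-\partial_t\phi-\sum_jA_j\phi+b\cdot D\phi=f$, then
$$
d\phi(s,\bo X_s)=-f(s,\bo X_s)\,ds+\sqrt2\sum_jD_j\phi(s,\bo X_s)\cdot\sigma(X^j_s)\,dB^j_s\,.
$$
Consequently $\phi(t)=P^b_{t,T}\phi(T)+\int_t^TP^b_{t,s}f(s)\,ds$.
\end{lem}

\begin{proof}
We work first under the law without drift. For bounded Borel $\psi$ and $s<r$, It\^o's formula applies to $P^{\otimes q}_{r-s}\psi(\bo X_s)$, and the reflection terms vanish. This process is a bounded martingale, which tends to $\psi(\bo X_r)$ as $s\uparrow r$. We use this with $\psi=\phi(T)$, $r=T$, and with $\psi=(f-b\cdot D\phi)(r)$, and we integrate in $r$ by the stochastic Fubini theorem. This gives the formula with $f-b\cdot D\phi$ in place of $f$. Girsanov's theorem then removes the term $b\cdot D\phi$. The stochastic integral is a square integrable martingale because $\omega^2$ is integrable.
\end{proof}

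We write $F_i(\bo x)=F(x_i,m^{N,i}_{\bo x})$ and $G_i(\bo x)=G(x_i,m^{N,i}_{\bo x})$. If $\bo x'$ differs from $\bo x$ only in the coordinate $j\ne i$, and $m^s=(1-s)m^{N,i}_{\bo x'}+s\,m^{N,i}_{\bo x}$, then
\begin{equation}\label{onemove}
G_i(\bo x)-G_i(\bo x')=\frac1n\int_0^1\Big[\dm G(x_i,m^s,x_j)-\dm G(x_i,m^s,x'_j)\Big]ds\,,
\end{equation}
and likewise for $F_i$. In particular $G_i$ is $\beta$-H\"older continuous.

\begin{lem}\label{exist}
The truncated Nash system has a unique solution, which is symmetric under relabelling of the players and satisfies $\ninf{v^N_i}\le C$. The equation $-\partial_tu-Au+\chi H(x,Du)=f$, $u(T)=g$ has a unique solution whenever $f/\omega$ is bounded and $\norm g_\beta<\infty$.
\end{lem}

\begin{proof}
The nonlinear terms grow at most linearly in the gradient. By \eqref{heat} and the series in the proof of Lemma \ref{gron}, the Picard iterates have Lipschitz norm at most $C_N\omega$. On such functions the nonlinear terms are Lipschitz in the gradient, with constant $C_N\omega$. The same series then shows that the iterates converge and that the solution is unique. Uniqueness implies symmetry. For the uniform bound, write $H(x,p)=H(x,0)+\tilde b\cdot p$ with $|\tilde b|\le K$ and apply Lemma \ref{ito}. The single equation is treated in the same way.
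\end{proof}

We turn to the limit problem. For $\vartheta\in[0,1]$, and $f,g$ as in Lemma \ref{exist}, consider
\begin{equation}\label{pert}
\begin{cases}
-\partial_tu-Au+\chi H(x,Du)=\vartheta F(x,m_t)+f\,,\qquad u(T)=\vartheta G(\cdot,m_T)+g\,,\\
m_t=m_0P^b_{t_0,t}\,,\qquad b=\chi H_p(x,Du)\,.
\end{cases}
\end{equation}
The next proof combines the duality argument of \cite{LL} with the continuation method of \cite{HP}.

\begin{prop}\label{stab}
System \eqref{pert} has a unique solution. Let $(u,m)$ and $(u',m')$ correspond to $(m_0,f,g)$ and $(m_0',f',g')$, with $|f-f'|\le\phi(t)$, and put
$$\eta=\ntv{m_0-m_0'}+\int_{t_0}^T\phi\,dt+\ninf{g-g'}\,.$$
Then
\begin{equation}\label{stab1}
\sup_t\big(\ntv{m_t-m'_t}+\ninf{u(t)-u'(t)}\big)\le C\eta\,.
\end{equation}
If $f=f'$, then
\begin{equation}\label{stab2}
\nlip{u(t)-u'(t)}\le C\omega(t)\big(\ntv{m_0-m_0'}+\norm{g-g'}_\beta\big)\,.
\end{equation}
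If $f=g=0$, then $\ninf{u}\le C$ and $\nlip{u(t)}\le C\omega(t)$.
\end{prop}

\begin{proof}
Let $z=u-u'$, and set
$$\ell=\sup_t\ntv{m_t-m'_t}\,,\qquad E^2=\int_{t_0}^T\!\!\int_\Omega|b-b'|^2\,dm_t\,dt\,.$$
Girsanov's theorem and Pinsker's inequality give $\ell\le\eta+CE$. The function $z$ solves a linear equation with bounded drift and with source $h=\vartheta(F(\cdot,m_t)-F(\cdot,m'_t))+f-f'$. So Lemma \ref{ito} gives $\ninf z\le C(\ell+\eta)$.

Since $H$ is convex and $|H_{pp}|\le K$,
$$H(x,p')-H(x,p)-H_p(x,p)\cdot(p'-p)\ge\frac1{2K}|H_p(x,p')-H_p(x,p)|^2\,.$$
Therefore
$$
-\partial_tz-Az+b\cdot Dz\ge h+\frac1{2K}|b-b'|^2\,,\qquad-\partial_tz-Az+b'\cdot Dz\le h\,.
$$
We apply Lemma \ref{ito} to the first relation, with initial law $m_0$, and to the second, with initial law $m'_0$. Subtracting, and discarding the terms with $F$ and $G$ by monotonicity, we obtain
$$
\frac{E^2}{2K}\le\int z(t_0)\,d(m_0-m'_0)+\eta\,\ell\le C\eta(\eta+E)\,.
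$$
Thus $E\le C\eta$, which proves \eqref{stab1} and uniqueness. If $f=f'$, then \eqref{heat} gives
$$\nlip{z}\le C\omega\,(\ell+\norm{g-g'}_\beta)+C\,\I(\nlip z)\,,$$
and \eqref{stab2} follows from Lemma \ref{gron}. The bounds on $u$ are obtained in the same way.

For existence, the system is decoupled when $\vartheta=0$, and Lemma \ref{exist} applies. Suppose that it is solvable for some $\vartheta$ and all $(f,g)$. To a weakly continuous flow $(\mu_t)$ associate the flow $(m_t)$ of the solution with data $f+\kappa F(\cdot,\mu_t)$ and $g+\kappa G(\cdot,\mu_T)$. By \eqref{stab1}, for $\kappa\le c$ this map is a contraction for the complete metric $\sup_t\ntv{\mu_t-\mu'_t}$. Its fixed point solves the system for $\vartheta+\kappa$. We reach $\vartheta=1$ in finitely many steps.
\end{proof}

Let $U^\eps$ be defined by \eqref{defU} from the truncated system, so that $U^0=U$. By Proposition \ref{stab}, there is a constant $L_0$ such that
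\begin{equation}\label{lipU}
\ninf{U^\eps(t,\cdot,m)-U^\eps(t,\cdot,m')}+\tau^\gamma\nlip{U^\eps(t,\cdot,m)-U^\eps(t,\cdot,m')}\le L_0\ntv{m-m'}.
\end{equation}

\begin{prop}\label{UUeps}
We have $\ninf{U-U^\eps}\le C\eps^{1-\gamma}$.
\end{prop}

\begin{proof}
Let $(u,m)$ solve \eqref{mfg} and put $t_*=\max\{t_0,T-\eps\}$. Define $\tilde m_t=m_t$ for $t\le t_*$, and $\tilde m_t=m_{t_*}P_{t-t_*}$ for $t\ge t_*$. Then $(u,\tilde m)$ solves \eqref{pert} with $\vartheta=1$ and
$$
f=F(\cdot,m_t)-F(\cdot,\tilde m_t)-(1-\chi)H(x,Du)\,,\qquad g=G(\cdot,m_T)-G(\cdot,\tilde m_T)\,.
$$
We have $|f|\le C(1-\chi)\omega$, and the integral of this bound is at most $C\eps^{1-\gamma}$. For any $\beta$-H\"older function $\psi$, Lemma \ref{ito} and \eqref{heat} give
$$
\Big|\int\psi\,d(m_T-\tilde m_T)\Big|=\Big|\int_{t_*}^T\!\!\int H_p(x,Du)\cdot DP_{T-t}\psi\;dm_t\,dt\Big|\le C\eps^{1-\gamma}\norm\psi_\beta\,.
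$$
Taking for $\psi$ the derivative of $G$, we find $\ninf g\le C\eps^{1-\gamma}$. We conclude by \eqref{stab1}.
\end{proof}

\section{The truncated Nash system and its properties}

In this section $N\ge3$, and $(v_i)_i=(v^{N,\eps}_i)_i$ is the solution of the truncated Nash system.

For a function $f$ on $\Omega^N$, let $\Delta_jf(\bo x)$ be $f(\bo x)$ minus the value of $f$ when $x_j$ is replaced by a point $\xi_j\in\Omega$. For a set $J$ of indices, $\Delta_J=\prod_{j\in J}\Delta_j$, and $\Delta_\emptyset$ is the identity. Every norm of $\Delta_Jf$ includes the supremum over the points $\xi_j$. For $j\ne k$ and $\Phi$ of class $\mathcal C^2$,
\begin{equation}\label{rules}
\begin{gathered}
\ninf{\Delta_J(fg)}\le\sum_{J'\subset J}\ninf{\Delta_{J'}f}\ninf{\Delta_{J\setminus J'}g}\,,\\
\ninf{\Delta_j\Delta_k\Phi(f)}\le\ninf{D\Phi}\ninf{\Delta_j\Delta_kf}+\ninf{D^2\Phi}\ninf{\Delta_jf}\ninf{\Delta_kf}\,.
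\end{gathered}
\end{equation}
The first rule is the discrete Leibniz formula. For the second, interpolate the four values of $f$ bilinearly on $[0,1]^2$ and integrate the mixed derivative of the composition with $\Phi$. Only the values of $\Phi$ on the convex hull of the range of $f$ are involved.

We need three facts on sampling. The first is the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, and the third is a version of the bias estimate of \cite{CST}.

\begin{lem}\label{sample}
Let $Y_1,\dots,Y_n$ be independent with laws $\mu_1,\dots,\mu_n$, let $\bar\mu=\frac1n\sum_j\mu_j$, and let $f$ be bounded and Borel on $\Omega^n$.
\begin{itemize}
\item[(i)] $\mathrm{Var}\,f(\bo Y)\le n\max_j\ninf{\Delta_jf}^2$.
\item[(ii)] If $f$ is symmetric, then $\big|\E f(\bo Y)-\int f\,d\bar\mu^{\otimes n}\big|\le n\ninf{\Delta_1\Delta_2f}$.
\item[(iii)] If all the $\mu_j$ are equal to $m$, and $m_{\bo Y}=\frac1n\sum_j\delta_{Y_j}$, then
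$$\ninf{\E F(\cdot,m_{\bo Y})-F(\cdot,m)}+\norm{\E G(\cdot,m_{\bo Y})-G(\cdot,m)}_\beta\le\frac Cn\,.$$
\end{itemize}
\end{lem}

\begin{proof}
(ii) Write $f[\mu_1,\dots,\mu_n]$ for the integral against the product measure, and put $\mu^s_j=\bar\mu+s(\mu_j-\bar\mu)$. We use $\mu_j-\bar\mu=\frac1n\sum_l(\mu_j-\mu_l)$ and group the pair $(j,l)$ with $(l,j)$. By symmetry,
\begin{align*}
\frac d{ds}f[\mu^s_1,\dots,\mu^s_n]&=\frac1n\sum_{j<l}f\big[\mu_j-\mu_l,\mu^s_l-\mu^s_j,(\mu^s_k)_{k\ne j,l}\big]\\
&=-\frac sn\sum_{j<l}f\big[\mu_j-\mu_l,\mu_j-\mu_l,(\mu^s_k)_{k\ne j,l}\big]\,.
\end{align*}
Each bracket in the last sum is an average of second differences of $f$. Integrating over $s\in[0,1]$ proves (ii).

(iii) Let $\Phi$ be one of the functions $F(x,\cdot)$, $G(x,\cdot)$, $(G(x,\cdot)-G(x',\cdot))/|x-x'|^\beta$. Its derivative is $K$-Lipschitz in total variation. Put $m^j=\frac1n\sum_{l<j}\delta_{Y_l}+\frac{n-j+1}n\,m$. Then
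$$
\Big|\Phi(m^{j+1})-\Phi(m^j)-\frac1n\int\dm\Phi(m^j,y)\,(\delta_{Y_j}-m)(dy)\Big|\le\frac{2K}{n^2}\,.
$$
The integral has mean zero, because $Y_j$ is independent of $m^j$. We sum over $j=1,\dots,n$.
\end{proof}

For $k=0,1,2$ and $t<T$, define
\begin{gather*}
M_k(t)=n^k\max\big\{\norm{\Delta_Jv_i(t)}_{(j)}:\ |J|=k,\ i\notin J,\ j\in J\cup\{i\}\big\}\,,\\
\Lambda(t)=n\max_{j\ne i}\norm{\Delta_jv_i(t)}_{(i)}\le M_1(t)\,.
\end{gather*}
These functions are continuous and bounded by $C_N\omega$. Since $D_j\Delta_j=D_j$, for distinct indices $i,j,l$ we have
\begin{equation}\label{dict}
|D_iv_i|\le M_0\,,\quad|\Delta_jD_iv_i|\le\frac\Lambda n\,,\quad|D_jv_i|\le\frac{M_1}n\,,\quad|\Delta_j\Delta_lD_iv_i|,\ |\Delta_lD_jv_i|\le\frac{M_2}{n^2}\,.
\end{equation}

The transport term of the Nash system involves $n$ variables. The next proposition handles it by freezing a few players inside the drifts of all the others.

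\begin{prop}\label{volterra}
Put
\begin{gather*}
\Theta_0=1+M_0+M_1\,,\qquad\Theta_1=1+M_1+\Lambda M_1\,,\\
\Theta_2=1+\chi\big[(1+M_1)M_2+M_1^2+M_1^3\big]\,.
\end{gather*}
Then, for $k=0,1,2$, and for $|J|=2$ with $i\notin J$,
\begin{equation}\label{volt}
M_k\le C_k\,(\omega+\I\Theta_k)\,,\qquad n^2\ninf{\Delta_Jv_i(t)}\le C_2\Big(1+\int_t^T\Theta_2\,ds\Big)\,.
\end{equation}
The constants $C_k$ do not depend on $N$. If $H_{ppp}$ is only locally bounded, $C_2$ depends also on a bound for $M_0$ on $[t,T)$.
\end{prop}

\begin{proof}
Fix $i$, a set $J\not\ni i$ with $|J|=k$, and a point $x_*\in\Omega$. Put $I=J\cup\{i\}$ and $b_l=\chi H_p(x_l,D_lv_l)$. For $l\notin I$, let $c_l$ be obtained from $b_l$ by replacing all the variables $(x_j)_{j\in I}$ by $x_*$. For $l\in I$, let $c_l=0$. By Lemma \ref{ito},
$$v_i(t)=P^c_{t,T}G_i+\int_t^TP^c_{t,s}S(s)\,ds\,,$$
where
$$
S=F_i-\chi H(x_i,D_iv_i)-\sum_{l\in J}b_l\cdot D_lv_i-\sum_{l\notin I}(b_l-c_l)\cdot D_lv_i\,.
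$$
The operator $P^c_{t,s}$ is the tensor product of $P_{s-t}$ in each variable of $I$ and of a Markov operator in the remaining variables. So \eqref{heat} holds for it in each variable $x_j$, $j\in I$, with constants independent of $N$. Also, for $j\in I$, it preserves the functions that do not depend on $x_j$. Now $f-\Delta_Jf$ is a sum of functions each of which does not depend on some $x_j$ with $j\in J$. Hence $\Delta_JP^c_{t,s}f=\Delta_JP^c_{t,s}\Delta_Jf$, and
\begin{equation}\label{duh}
\Delta_Jv_i(t)=\Delta_JP^c_{t,T}\Delta_JG_i+\int_t^T\Delta_JP^c_{t,s}\Delta_JS(s)\,ds\,.
\end{equation}

Moving one more player changes the measure $m^s$ in \eqref{onemove} by at most $2/n$. So, by hypothesis c., $\ninf{\Delta_JF_i}\le Cn^{-k}$, and $\Delta_JG_i$ has $\beta$-H\"older norm at most $Cn^{-k}$ in each variable $x_j$, $j\in I$. In view of \eqref{duh} and \eqref{heat}, it remains to prove
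\begin{equation}\label{source}
n^k\ninf{\Delta_JS}\le C\,\Theta_k\,.
\end{equation}
For $k=0$ this follows from \eqref{dict} and $|b_l|\le K$.

For $k\ge1$, note that \eqref{dict} gives
$$\ninf{\Delta_jb_l}\le C\Lambda/n\quad(j\ne l)\,,\qquad\ninf{b_l-c_l}\le C\Lambda/n\quad(l\notin I)\,.$$
If $k=1$, the difference of the term with $H$ is at most $C\Lambda/n$. The two sums in $S$ are themselves at most $CM_1/n$ and $C\Lambda M_1/n$. This gives \eqref{source}.

Let $k=2$. All the terms of $S$ other than $F_i$ carry the factor $\chi$. By \eqref{rules} and \eqref{dict}, for $l\notin J$,
$$
\ninf{\Delta_JH(x_i,D_iv_i)}+\ninf{\Delta_Jb_l}\le C\,\frac{M_2+M_1^2}{n^2}\,.
$$
If $J=\{l,j\}$, then
$$
\ninf{\Delta_J(b_l\cdot D_lv_i)}\le2\ninf{\Delta_j(b_l\cdot D_lv_i)}\le C\,\frac{M_2+M_1^2}{n^2}\,.
$$
If $l\notin I$, then $c_l$ does not depend on the variables of $J$, and $\ninf{\Delta_JD_lv_i}\le2M_2/n^2$. The Leibniz formula gives
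$$
\ninf{\Delta_J\big((b_l-c_l)\cdot D_lv_i\big)}\le C\,\frac{M_1}n\,\frac{M_2}{n^2}+C\,\frac{M_2+M_1^2}{n^2}\,\frac{M_1}n\,.
$$
Summing over $l$ proves \eqref{source}.
\end{proof}

The inequality for $M_1$ is quadratic, so by itself it gives a bound only for short times. We close it by comparing $v_i$ with $U^\eps$.

\begin{thm}\label{trunc}
There is $\eta_0>0$, independent of $N$ and $\eps$, with the following property. If $\Gamma\le\eta_0\sqrt n$, then on $[0,T)$
\begin{equation}\label{apriori}
M_0+M_1\le C\omega\,,\qquad M_2\le C\,\Gamma\tau^{-1/2}\,.
\end{equation}
Moreover, for all $\mu_j\in\PO$, the function
$$
Z(t,x_i)=\int v_i(t,\bo x)\prod_{j\ne i}\mu_j(dx_j)-U^\eps\Big(t,x_i,\frac1n\sum_{j\ne i}\mu_j\Big)
$$
satisfies
\begin{equation}\label{Zest}
\ninf{Z(t)}+\sqrt\tau\,\nlip{Z(t)}\le C\,\frac\Gamma n\,.
\end{equation}
\end{thm}

\begin{proof}
By symmetry we take $i=1$. Let $L_*=2C_1+2L_0+1$, with $C_1$ from \eqref{volt} and $L_0$ from \eqref{lipU}. In Steps 1--3 we assume that, for some $t_1<T$,
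\begin{equation}\label{boot}
\Lambda\le L_*\,\omega\qquad\text{on }[t_1,T)\,.
\end{equation}
We prove \eqref{apriori} and \eqref{Zest} on $[t_1,T)$, with constants independent of $t_1$. Step 4 shows that one can take $t_1=0$.

\emph{Step 1: the differences.} By \eqref{volt} and \eqref{boot}, $M_1\le C\omega+C\I(\omega M_1)$. Lemma \ref{gron} gives $M_1\le C\omega$, and then $M_0\le C\omega$. If $\beta=1$ the gradients $D_lv_l$ are therefore bounded, as are those of $U^\eps$. This is why local bounds on $H_{ppp}$ suffice in that case.

Next, $\Theta_2\le C(1+\chi\omega^3+\omega M_2)$. Both parts of Lemma \ref{gron}, with $r=1/2$, give $M_2\le C\Gamma\tau^{-1/2}$. Put
$$\Xi=\chi\omega^3+\Gamma\,\omega\,\tau^{-1/2}\,.$$
Since $\gamma+\frac12<1$, we have
\begin{equation}\label{Xi}
\I\,\Xi\le C\,\Gamma\tau^{-1/2}\,,\qquad\int_0^T\Xi\,dt\le C\,\Gamma\,.
\end{equation}
As $\Theta_2\le C\,\Xi$, the second estimate in \eqref{volt} yields
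\begin{equation}\label{second}
n^2\ninf{\Delta_Jv_1(t)}\le C\,\Gamma\qquad\text{for }|J|=2,\ 1\notin J\,.
\end{equation}

\emph{Step 2: proof of \eqref{Zest}.} Let $t_0\ge t_1$, let $(u,m)$ solve the truncated Mean Field Games system from $(t_0,m_0)$, and put $\bar b=\chi H_p(x,Du)$. Define
$$
z(t,x_1)=\int v_1(t,\bo x)\prod_{l\ge2}m_t(dx_l)-u(t,x_1)\,,\qquad e(t)=\nlip{z(t)}\,.
$$
We apply Lemma \ref{ito} to $v_1-u(t,x_1)$, with drift $0$ in $x_1$ and $\bar b(t,x_l)$ in each $x_l$, $l\ge2$. The corresponding operator maps $m_t^{\otimes n}$ to $m_s^{\otimes n}$. Integrating, we find
\begin{equation}\label{zduh}
z(t)=P_{T-t}z(T)+\int_t^TP_{s-t}Q(s)\,ds\,,
\end{equation}
where
\begin{align*}
Q(t,x_1)=\E\Big[&F_1-F(x_1,m_t)-\chi\big(H(x_1,D_1v_1)-H(x_1,Du(x_1))\big)\\
&-\frac1n\sum_{l\ge2}\big(b_l-\bar b(x_l)\big)\cdot nD_lv_1\Big]\,.
\end{align*}
Here $x_1$ is fixed, and $x_2,\dots,x_N$ are independent with law $m_t$.

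By Lemma \ref{sample}(iii), $\norm{z(T)}_\beta\le C/n$, and the terms with $F$ contribute at most $C/n$ to $Q$. The mean of $D_1v_1$ is within $e$ of $Du(x_1)$. By \eqref{dict} and Lemma \ref{sample}(i), its variance is at most $C\omega^2/n$. A second order Taylor expansion at the mean shows that the terms with $H$ contribute at most $C(e+\omega^2/n)$.

For the last term we condition on $x_l$. Replacing $x_1$ by an independent sample of $m_t$ changes $D_lv_l$ by at most $C\omega/n$. So, by symmetry, the conditional mean of $D_lv_l$ is within $e+C\omega/n$ of $Du(x_l)$. Its conditional variance is at most $C\omega^2/n$. Expanding $H_p$ to second order, we get
$$
\big|\E[b_l-\bar b(x_l)\mid x_l]\big|\le C\chi\Big(e+\frac{\omega^2}n\Big)\,,\qquad\mathrm{Var}(b_l\mid x_l)\le C\,\frac{\omega^2}n\,.
$$
By \eqref{dict} again, $|nD_lv_1|\le C\omega$ and $\mathrm{Var}(nD_lv_1\mid x_l)\le M_2^2/n$. The mean of a product is the product of the means plus the covariance. Collecting the terms,
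$$
\ninf{Q}\le C\Big(\omega e+\frac{\chi\omega^3+\omega M_2+\omega^2}n\Big)\le C\Big(\omega e+\frac\Xi n\Big)\,.
$$
From \eqref{zduh}, \eqref{heat} and \eqref{Xi} we deduce $e\le C\Gamma\tau^{-1/2}/n+C\I(\omega e)$. Lemma \ref{gron} gives $e\le C\Gamma\tau^{-1/2}/n$. Inserting this in \eqref{zduh} gives $\ninf z\le C\Gamma/n$.

At $t=t_0$, this is \eqref{Zest} when all the $\mu_j$ are equal to the arbitrary measure $m_0$. The general case follows from Lemma \ref{sample}(ii). We apply it to $v_1(t,x,\cdot)$, using \eqref{second}, and to $(v_1(t,x,\cdot)-v_1(t,x',\cdot))/|x-x'|$, using the bound on $M_2$.

\emph{Step 3: a better bound for $\Lambda$.} Fix $t\ge t_1$ and view $f(\bo y)=v_1(t,\cdot,\bo y)$ as a symmetric function on $\Omega^n$ with values in the Lipschitz functions. Let $\bo y\in\Omega^n$, $\xi\in\Omega$ and $q=\lceil\sqrt n\rceil$. Let $\bo y^+$ and $\bo y^-$ be obtained from $\bo y$ by replacing the first $q$ coordinates by $y_1$ and by $\xi$, respectively.

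The difference $f(\bo y^+)-f(\bo y^-)$ is a sum of $q$ increments, in each of which one coordinate moves between $y_1$ and $\xi$. By symmetry, each increment is the value of $\Delta_1f$ at a point that differs from $\bo y$ in fewer than $q$ coordinates. It is thus within $qM_2/n^2$ of $\Delta_1f(\bo y)$. On the other hand, the empirical measures of $\bo y^+$ and $\bo y^-$ are at distance at most $2q/n$. By \eqref{lipU}, and by \eqref{Zest} for Dirac masses,
$$
q\nlip{\Delta_1f(\bo y)}\le L_0\,\omega\,\frac{2q}n+C\,\frac{\Gamma\tau^{-1/2}}n+\frac{q^2M_2}{n^2}\,.
$$
Multiplying by $n/q$, we obtain
\begin{equation}\label{improve}
\Lambda(t)\le2L_0\,\omega+C\,\frac{\Gamma}{\sqrt n}\,\tau^{-1/2}\,.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{beta}, $\I(\omega^2)=C\tau^{\beta/2}\omega$. Since $M_1\le C_N\omega$, \eqref{volt} shows that $\limsup_{t\to T}M_1/\omega\le C_1$. If $M_1\le2C_1\omega$ on $[t,T)$, then \eqref{volt} gives $M_1(t)\le(C_1+C\tau^{\beta/2})\omega$. By continuity, there is $\tau_0\in(0,T)$, independent of $N$ and $\eps$, such that $M_1\le2C_1\omega$ on $[T-\tau_0,T)$. So \eqref{boot} holds for $t_1=T-\tau_0$.

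We choose $\eta_0$ so that the last term of \eqref{improve} is at most $\omega/2$ when $\tau\ge\tau_0$. Whenever \eqref{boot} holds with $t_1\le T-\tau_0$, we then have $\Lambda(t_1)<L_*\omega(t_1)$. By continuity, \eqref{boot} holds with $t_1=0$.
\end{proof}

\section{The convergence result}

We now show that the truncation changes the solution of the Nash system very little. The argument follows \cite[Chapter 6]{CDLL} and \emph{Theorem 5.1} of \cite{R2}, and it needs no estimate on $v^N_i$.

\begin{prop}\label{vveps}
If $\Gamma\le\eta_0\sqrt n$, then $\ninf{v^N_i-v^{N,\eps}_i}\le C\eps^{1-\gamma}$ for every $i$.
\end{prop}

\begin{proof}
Write $v'_i=v^{N,\eps}_i$, $b_j=H_p(x_j,D_jv^N_j)$ and $b'_j=H_p(x_j,D_jv'_j)$. The functions $v'_i$ solve \eqref{nash} with the additional source
$$
r_i=(1-\chi)\Big(H(x_i,D_iv'_i)+\sum_{j\ne i}b'_j\cdot D_jv'_i\Big)\,.
$$
By \eqref{apriori}, $|r_i|\le C(1-\chi)\omega$. The difference $z_i=v^N_i-v'_i$ vanishes at time $T$ and solves $-\partial_tz_i-\sum_jA_jz_i+b\cdot Dz_i=f_i$, where
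$$
f_i=b_i\cdot D_iz_i-H(x_i,D_iv^N_i)+H(x_i,D_iv'_i)-\sum_{j\ne i}(b_j-b'_j)\cdot D_jv'_i-r_i\,.
$$
Using \eqref{apriori} again,
$$
|f_i|\le C|D_iz_i|+\frac{C\omega}n\sum_{j\ne i}|D_jz_j|+C(1-\chi)\omega\,.
$$

Let $\bo X$ be the diffusion with drift $-b$ started from an arbitrary point $(t_0,\bo x)$. Put
$$
y_i(t)=\E\,z_i(t,\bo X_t)^2\,,\qquad g_i(t)=\E\int_t^T|D_iz_i(s,\bo X_s)|^2\,ds\,.
$$
Let $y=\max_iy_i$, $g=\max_ig_i$ and $y_*=\sup_ty(t)$. Lemma \ref{ito}, It\^o's formula for $z_i^2$ and Young's inequality give
$$
y_i(t)+2\lambda g_i(t)\le2\,\E\int_t^T|z_if_i|\,ds\le\lambda g(t)+R(t)\,,
$$
where
$$R(t)=C\eps^{1-\gamma}\sqrt{y_*}+C\int_t^T\omega^2y\,ds\,.$$
Maximizing over $i$ gives first $\lambda g\le R$ and then $y\le2R$. Since $\omega^2$ is integrable, Gronwall's lemma yields $y_*\le C\eps^{1-\gamma}\sqrt{y_*}$. Hence $|z_i(t_0,\bo x)|\le\sqrt{y_*}\le C\eps^{1-\gamma}$.
\end{proof}

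\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are contained in Lemma \ref{exist} and Proposition \ref{stab}. These also give the estimates for bounded values of $N$, so we may take $N$ large.

If $\beta>1/3$, then $3\gamma<1$. We choose $\eps=0$, and $\Gamma$ is a finite constant. If $\beta\le1/3$, we choose $\eps=n^{-1/(2\gamma)}$. Then $\Gamma\le C\log n$ for $\beta=1/3$, and $\Gamma\le C\eps^{1-3\gamma}=Cn\,\eps^{1-\gamma}$ for $\beta<1/3$. Since $\frac{1-\gamma}{2\gamma}=\frac{1+\beta}{2(1-\beta)}$, in all cases
$$
\frac\Gamma n+\eps^{1-\gamma}\le C\rho_N\,.
$$
As $\sqrt N\rho_N\to0$, the condition $\Gamma\le\eta_0\sqrt n$ holds for large $N$. Now \eqref{mainest} follows from \eqref{Zest} and Propositions \ref{UUeps} and \ref{vveps}.

The choice $\mu_j=m$ gives the second term of \eqref{mainest2}. The choice $\mu_j=\delta_{x_j}$ gives the first one, by \eqref{lipU} and $\ntv{m^{N,i}_{\bo x}-m^N_{\bo x}}\le2/N$. If $\beta>1/3$ there is no truncation, so \eqref{feedback} follows in the same way from the Lipschitz part of \eqref{Zest}.
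\end{proof}

\section{Optimality of the rate}

In this section we prove Theorem \ref{sharp}. Its Hamiltonian is strictly convex, its derivatives of all positive orders are bounded, and
$$H(0)=H'(0)=0\,,\qquad H'''(0)=\tfrac2{27}>0\,.$$
The law $m_*$ is invariant, and $P_t\cos(k\,\cdot)=e^{-k^2t}\cos(k\,\cdot)$ for every integer $k$.

\begin{proof}[Proof of Theorem \ref{sharp} for $\beta>1/3$]
Take $G(x,m)=(\int\cos y\;m(dy))^2$. The function $P_\tau^{\otimes N}G_i$ does not depend on $x_i$, so these functions solve \eqref{nash}. Likewise $U(t,x,m)=G(x,mP_\tau)$. Hence
$$w^N_1(t,x,m_*)-U(t,x,m_*)=\frac1{2n}\,.$$
At $\bo x=(x,\dots,x)$, the difference $v^N_1(t,\bo x)-U(t,x,\delta_x)$ is $1/n$ times the variance of $\cos y$ under $\delta_xP_\tau$. This variance is positive for $t<1$.
\end{proof}

From now on $\beta\le1/3$, that is, $1/3\le\gamma<1/2$. Let
$$
\mathcal K=\{4^j:j\ge1\}\quad\text{if }\beta=\tfrac13\,,\qquad\mathcal K=\{4^{j^2}:j\ge1\}\quad\text{if }\beta<\tfrac13\,,
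$$
and define
\begin{equation}\label{example}
G(x,m)=\sum_{k\in\mathcal K}k^{-\beta}\int_0^\pi\big[\cos(kx)\cos(ky)+\cos((2k+1)y)\big]\,m(dy)\,.
\end{equation}
The kernel is a lacunary series of Weierstrass type, so it is $\beta$-H\"older continuous. The cost is affine in $m$ and satisfies $G(\cdot,m_*)=0$. The integral in hypothesis d.\ equals $\sum_kk^{-\beta}(\int\cos(ky)\,(m-m')(dy))^2\ge0$. Thus Hypotheses \ref{hyp} hold. The first term of \eqref{example} creates the bias in the drifts, and the second term detects it. We put
$$
\Sigma=\Sigma(\tau)=\sum_{k\in\mathcal K}k^{2\gamma}e^{-k^2\tau}\le C\omega\,.
$$

Let $\theta\in(0,1)$ and $t_0=1-\theta$. We treat two choices of initial laws at the same time:
\begin{equation}\label{laws}
\mu_j=m_*\quad(2\le j\le N)\,,\qquad\text{or}\qquad\mu_j=\delta_{\pi(j-3/2)/n}\quad(2\le j\le N)\,.
\end{equation}
Let $\bar\mu=\frac1n\sum_{j\ge2}\mu_j$ and $\mu_1=m_*$. The quantity to be bounded from below is
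$$
\mathcal D_N=\int_\Omega U(t_0,x,\bar\mu)\,m_*(dx)-\int_{\Omega^N}v^N_1(t_0,\bo x)\prod_{j=1}^N\mu_j(dx_j)\,.
$$

\begin{prop}\label{lower}
Let $0<\eps<\theta/2$ and $\Gamma\le\eta_0\sqrt n$, and let $n$ be large enough in terms of $\theta$. For both choices in \eqref{laws},
\begin{equation}\label{lowest}
\mathcal D_N\ge\frac cn\sum_{\substack{k\in\mathcal K\\\eps\le k^{-2}\le\theta/4}}k^{6\gamma-2}-C\Big[n^{-\frac32}\int_\eps^1\Sigma^4\,d\tau+\eps^{1-\gamma}+\big(\theta^{\frac\beta2}+n^{-\frac12}\big)\frac\Gamma n\Big]-\frac{C_\theta}n\,,
\end{equation}
where $c$ and $C$ do not depend on $\theta$, $\eps$ or $N$.
\end{prop}

\begin{proof}
Let $X^1,\dots,X^N$ be independent reflected diffusions \emph{without drift}, with laws $\mu_1,\dots,\mu_N$ at time $t_0$. Let $\bar\mu^j_t$ be the average of the laws of the $X^l_t$, $l\ne j$. In both cases $\int\cos(ky)\,\bar\mu(dy)=0$ for $1\le k<2n$. Hence $\ntv{\bar\mu P_s-m_*}\le2\sum_{k\ge2n}e^{-k^2s}$, and for large $n$
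\begin{equation}\label{mixed}
\ntv{\bar\mu^j_t-m_*}\le\frac3n\qquad\text{for all }j\text{ and }\tau\le\theta/2\,.
\end{equation}
For any $\mu$, the pair formed by $u=0$ and the flow $\mu P_{s-t}$, $s\ge t$, solves \eqref{pert} with $\vartheta=1$, $f=0$ and $g=-G(\cdot,\mu P_\tau)$. Since $G(\cdot,m_*)=0$, Proposition \ref{stab} gives, also for $\eps=0$,
\begin{equation}\label{Usmall}
\ninf{U^\eps(t,\cdot,\mu)}+\tau^\gamma\nlip{U^\eps(t,\cdot,\mu)}\le C\ntv{\mu P_\tau-m_*}.
\end{equation}
In particular $|U(t_0,\cdot,\bar\mu)|\le C/n$. Also $|\E G_1(\bo X_T)|\le C/n$, because $G$ is affine.

Write $v_i=v^{N,\eps}_i$, and let $p_j=D_jv_j$ and $q_j=nD_jv_1$, evaluated at $(t,\bo X_t)$. By Proposition \ref{vveps} and Lemma \ref{ito},
\begin{equation}\label{Dform}
\mathcal D_N=\int_\eps^\theta\E\Big[H(p_1)+\frac1n\sum_{j\ge2}H'(p_j)\,q_j\Big]d\tau+O\Big(\eps^{1-\gamma}+\frac1n\Big)\,.
\end{equation}

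\emph{Step 1: reduction to the solution without Hamiltonian.} Let $v^0_i=P^{\otimes N}_\tau G_i$, and define $p^0_j$ and $q^0_j$ from $v^0$ in the same way. Explicitly,
$$
p^0_j=-\frac1n\sum_{l\ne j}\varphi(X^j_t,X^l_t)\,,\qquad q^0_j=-\varphi(X^j_t,X^1_t)-\psi(X^j_t)\,,
$$
where
\begin{gather*}
\varphi(x,y)=\sum_{k\in\mathcal K}k^{2\gamma}e^{-2k^2\tau}\sin(kx)\cos(ky)\,,\\
\psi(x)=\sum_{k\in\mathcal K}k^{-\beta}(2k+1)e^{-(2k+1)^2\tau}\sin((2k+1)x)\,.
\end{gather*}
We have $|\varphi|+|\psi|\le4\Sigma$.

Since $G$ is affine, $\Delta_jG_i$ depends only on $(x_i,x_j)$. So for $J=\{j\}$ the first term on the right-hand side of \eqref{duh} is exactly $\Delta_jv^0_i$. By \eqref{source} and \eqref{apriori}, the second term has norms $\norm\cdot_{(i)}$ and $\norm\cdot_{(j)}$ at most $C\I(\omega^2)/n=C\tau^{\beta/2}\omega/n$. Put
$$h=\frac\omega{\sqrt n}\,,\qquad e=\frac{\Gamma\tau^{-1/2}}n\,.$$
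With Lemma \ref{sample}(i), we obtain
\begin{gather*}
|q_j-q^0_j|\le C\tau^{\beta/2}\omega\,,\qquad\mathrm{Var}(p_j-p^0_j\mid X^j_t)\le C\tau^\beta h^2\,,\\
\mathrm{Var}(p_j\mid X^j_t)+\mathrm{Var}(p^0_j\mid X^j_t)\le Ch^2\,.
\end{gather*}
For the conditional means, \eqref{Zest}, \eqref{Usmall} and \eqref{mixed} at time $T$ give $|\E[p_j\mid X^j_t]|\le Ce$. Moreover, $\E[p^0_j\mid X^j_t]$ is the derivative of $P_\tau G(\cdot,\bar\mu^j_T)$ at $X^j_t$, so it is at most $C\omega/n\le Ce$.

It follows that $|\E H(p_1)|\le C(e+h^2)\le C\omega e$. Now write $H'(p)=H''(0)p+R(p)$. We condition on $(X^1_t,X^j_t)$ and argue as in Step 2 of Theorem \ref{trunc}, which gives
$$
|\E[p_jq_j]|\le C\omega\Big(e+\frac\omega n\Big)+C\,\frac{\omega M_2}n\le C\omega e\,.
$$
The remainder satisfies $|R(p)|\le Cp^2$ and $|R(p)-R(p')|\le C\min\{1,|p|+|p'|\}\,|p-p'|$. By the Cauchy--Schwarz inequality,
$$
\E|R(p_j)-R(p^0_j)|\le C\min\{1,e+h\}\,(e+\tau^{\beta/2}h)\le C(e+\tau^{\beta/2}h^2)\,.
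$$
The last inequality is checked separately for $h\le1$ and $h>1$. Also $\E|R(p^0_j)|\le Ch^2$ and $|q_j|\le C\omega$. So the expectation in \eqref{Dform} equals
$$
\frac1n\sum_{j\ge2}\E[R(p^0_j)\,q^0_j]+O\Big(\omega e+\tau^{\beta/2}\frac{\omega^3}n\Big)\,.
$$
The integral of the error over $[\eps,\theta]$ is at most $C\theta^{\beta/2}\Gamma/n$. On $[\theta/2,\theta]$ the main term is at most $C\omega^3/n\le C_\theta/n$ in absolute value.

\emph{Step 2: the main term.} Let $\tau\le\theta/2$. By \eqref{mixed}, the conditional mean of $p^0_j$ given $X^j_t$ is $O(\Sigma/n)$. The usual bound for sums of independent bounded variables gives $\E|p^0_j|^4\le C\Sigma^4/n^2$. Since $R(p)=\frac1{27}p^2+O(|p|^3)$,
$$
\E[R(p^0_j)\,q^0_j]=\frac1{27}\,\E[(p^0_j)^2q^0_j]+O(\Sigma^4n^{-3/2})\,.
$$
Let $\tilde p_j$ be $p^0_j$ without the summand $l=1$. Replacing $p^0_j$ by $\tilde p_j$ in the last expectation costs $O(\Sigma^3n^{-3/2})$. The term $\varphi(X^j_t,X^1_t)$ of $q^0_j$ then averages to zero, because $X^1_t$ is uniform and independent of the other variables.

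Each $X^l$ has run for a time at least $\theta/2$, so $|\E\varphi(x,X^l_t)|\le\Sigma(\theta/2)\le C_\theta$. Using independence and \eqref{mixed},
$$
\E[\tilde p_j^{\,2}\mid X^j_t=x]=\frac1n\int\varphi(x,y)^2\,m_*(dy)+O\Big(\frac{\Sigma^2}{n^2}+\frac{C_\theta}n\Big)\,.
$$
We multiply by $-\psi(x)$, integrate against the law of $X^j_t$, average over $j\ge2$, and use \eqref{mixed} once more. This gives
$$
\frac1n\sum_{j\ge2}\E[(p^0_j)^2q^0_j]=\frac{W(\tau)}n+O\Big(\frac{\Sigma^3}{n^{3/2}}+\frac{C_\theta\Sigma}n\Big)\,,
$$
where
$$W(\tau)=-\iint\varphi(x,y)^2\,\psi(x)\,m_*(dx)\,m_*(dy)\,.$$
For odd $r$ we have
$$\int\sin^2(kx)\sin(rx)\,m_*(dx)=-\frac{4k^2}{\pi r(r^2-4k^2)}\,.$$
By the orthogonality of the cosines,
$$
W(\tau)=\frac2\pi\sum_{k,l\in\mathcal K}k^{4\gamma}\,l^{-\beta}\,e^{-(4k^2+(2l+1)^2)\tau}\,\frac{k^2}{(2l+1)^2-4k^2}\,.
$$
For $l=k$ the fraction is at least $k/5$. For $l\ne k$ we have $l\ge4k$ or $l\le k/4$, and its absolute value is at most $1$. Since $1-\beta=2\gamma$, we conclude that
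$$
W(\tau)\ge c\sum_{k\in\mathcal K}k^{6\gamma}e^{-13k^2\tau}-C\omega^2\,.
$$
We now integrate over $[\eps,\theta/2]$. For each $k$ with $\eps\le k^{-2}\le\theta/4$, the interval $[k^{-2},2k^{-2}]$ contributes at least $ck^{6\gamma-2}$. The integrals of $\omega^2$ and $\Sigma$ are bounded, and that of $\Sigma^3$ is at most $C\Gamma$. Together with \eqref{Dform} and Step 1, this proves \eqref{lowest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $\beta\le1/3$]
For the first choice in \eqref{laws}, $\mathcal D_N$ is at most $\norm{w^N_1(t_0,\cdot,m_*)-U(t_0,\cdot,m_*)}_{L^1(m_*)}$. For the second choice, by \eqref{lipU}, it is at most $\sup_{\bo x}|v^N_1(t_0,\bo x)-U(t_0,x_1,m^N_{\bo x})|+C/N$. Since $1/N=o(\rho_N)$, it suffices to bound $\mathcal D_N/\rho_N$ from below.

Let $\beta=1/3$, so that $\gamma=1/3$, and take $\eps=n^{-3/2}$. Then
$$\Gamma\le C\log n\,,\qquad\eps^{1-\gamma}=\frac1n\,,\qquad n^{-3/2}\int_\eps^1\Sigma^4\,d\tau\le Cn^{-3/2}\eps^{-1/3}=\frac Cn\,.$$
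The sum in \eqref{lowest} has at least $c\log n-C_\theta$ terms, all equal to $1$. Therefore
$$
\liminf_{N\to\infty}\frac{n}{\log n}\,\mathcal D_N\ge c-C\theta^{\beta/2}\,,
$$
which is positive for small $\theta$.

Let $\beta<1/3$. Fix $\kappa\ge1$ and $\kappa'\in(0,1]$. For $k\in\mathcal K$ tending to infinity, take
$$
n=\lceil\kappa^2k^{4\gamma}\rceil\,,\qquad\eps=\kappa'k^{-2}\,.
$$
Then $\Gamma\le C(\kappa')^{1-3\gamma}k^{6\gamma-2}$. As $\gamma<1/2$, we have $\Gamma/\sqrt n\to0$, so Proposition \ref{lower} applies for large $k$. The ratio of consecutive elements of $\mathcal K$ tends to infinity. Hence, for $\tau\ge\eps$ and large $k$,
$$
\Sigma(\tau)\le\sum_{l\in\mathcal K,\ l\le k}l^{2\gamma}+\frac1\eps\sum_{l\in\mathcal K,\ l>k}l^{2\gamma-2}\le Ck^{2\gamma}\,,
$$
with $C$ independent of $\kappa'$. Together with $\Sigma\le C\omega$ and $4\gamma>1$, this gives $\int_\eps^1\Sigma^4d\tau\le Ck^{8\gamma-2}$. Also $1/n=o(k^{2\gamma-2})$, because $\gamma>1/3$. Keeping only the term $k$ in the sum of \eqref{lowest}, we find
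$$
\liminf_{k\to\infty}k^{2-2\gamma}\,\mathcal D_N\ge c\,\kappa^{-2}-C\Big(\kappa^{-3}+(\kappa')^{1-\gamma}+\theta^{\beta/2}(\kappa')^{1-3\gamma}\kappa^{-2}\Big)\,.
$$
We choose first $\kappa$ large, then $\kappa'$ small, and finally $\theta$ small, so that the right-hand side is positive. Along this sequence $\rho_N\sim\kappa^{-(1-\gamma)/\gamma}k^{2\gamma-2}$, and the proof is complete.
\end{proof}

\end{document}
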